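\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\DeclareMathOperator\tr{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{The maximum equiangular line systems in $14$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the systems of $28$ equiangular lines in $\R^{14}$.
Apart from the classical system that spans $\R^7$, each belongs to one of nine explicit families, and exactly three Seidel spectra occur in these families.
As a corollary, we recover the theorem of Greaves, Syatriadi, and Yatsyna that $\R^{14}$ does not contain $29$ equiangular lines.
\end{abstract}

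\section{Introduction}

Lines through the origin of $\R^d$ form an \textbf{equiangular line system} if any two of them meet at the same angle.
Write $N(d)$ for the largest number of lines in such a system.
After the work of Lemmens and Seidel~\cite{LS} in 1973, the first unknown value was $N(14)$.
Greaves, Syatriadi, and Yatsyna~\cite{GSY} proved that $N(14)=28$, $N(16)=40$, $N(19)\le74$, and $N(20)\le94$, and later that $N(17)=48$~\cite{GSY2}.
In a recent preprint, Djaljapayan, Liao, and Yu~\cite{DLY} determine $N(18)$, $N(19)$, and $N(20)$; Greaves, Phan, and Zhu~\cite{GPZ} obtain $N(19)$ independently.
The values are collected in Table~\ref{tab:N}.

\begin{table}[ht]
\centering
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|cccccccccccccc}
$d$&2&3--4&5&6&7--14&15&16&17&18&19&20&21&22&23\\\hline
$N(d)$&3&6&10&16&28&36&40&48&57&72&90&126&176&276
\end{tabular}
\caption{The values of $N(d)$ for $2\le d\le23$.}
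\label{tab:N}
\end{table}

What remains is to find the systems that attain these values.
This was done for $d=15$ by McKay and Spence~\cite{MS} and for $d=18$ by Shao and Zhu~\cite{SZ}.
For $d=14$, the closest earlier result is due to Sz\"oll\H osi and \"Osterg\aa rd~\cite[Theorem 5.2]{SO}.
They found $1045$ inequivalent systems of $28$ lines, all with the same spectrum, as hyperplane sections of systems of $36$ lines in $\R^{15}$.
Here we find all the maximum systems in $\R^{14}$.

If unit vectors along the lines have Gram matrix $I+\alpha S$, where $\arccos\alpha$ is the common angle, then $S$ is a \textbf{Seidel matrix} of the system.
Its characteristic polynomial $\chi_S(x)$ depends only on the lines.

\begin{theorem}\label{thm:main}
A system of $28$ equiangular lines in $\R^{14}$ is either the system of $28$ lines in $\R^7$ with angle $\arccos(1/3)$, or has angle $\arccos(1/5)$ and is of one of the types A1--A6, B, C1, C2 of Section~\ref{sec:types}.
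In the second case $\chi_S(x)$ is one of
\begin{align*}
p_1(x)&=(x+5)^{14}(x-3)^7(x-7)^7,\\
p_2(x)&=(x+5)^{14}(x+1)(x-5)^{11}(x-7)(x-9),\\
p_3(x)&=(x+5)^{14}(x-1)^2(x-5)^9(x-7)^2(x-9),
\end{align*}
and all three polynomials occur.
\end{theorem}

The proof does not use the equality $N(14)=28$, which follows in a few lines (Corollary~\ref{cor:29}).
It involves no machine computation, although some of the known bounds that we quote in dimensions at most $12$ were found by computer.

We start by embedding the lines in a Niemeier lattice together with a prescribed orthogonal root system.
This is the method of~\cite{DLY}; related lattices appear in~\cite{CKMY,LMTY}.
In dimension $14$ there is room for the root system $E_7$, and this leaves only two $17$-dimensional models.
In the first, the lines are triples on $18$ points.
In the second, they are built from sign vectors and the $28$ lines in $\R^7$.
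A parity argument, which is a Kneser neighbour step in elementary form, moves almost every system from the first model to the second, and there we can list the systems by hand.

In Section~\ref{sec:prelim}, we set up the two models.
In Section~\ref{sec:types}, we describe the nine families and compute their spectra.
We treat the second model in Section~\ref{sec:star} and the first in Section~\ref{sec:triple}, where the proof is completed.

\section{Preliminaries}\label{sec:prelim}

\subsection{The angle and the frame operator}

The \textbf{norm} of a vector $v$ is $(v,v)$, and a \textbf{root} is a lattice vector of norm $2$.
We use the standard facts on root lattices from~\cite[Chapter 4]{CS}.
The \textbf{frame operator} of a finite set of vectors is $\sum vv^\top$.
By the \textbf{relative bound}~\cite{LS}, if $r\alpha^2<1$ then $\R^r$ contains at most $r(1-\alpha^2)/(1-r\alpha^2)$ lines with angle $\arccos\alpha$, and equality forces the frame operator to be scalar.

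\begin{theorem}[\cite{GKMS,SO}]\label{thm:small}
Let $\nu(r)$ be the maximum number of equiangular lines in $\R^r$ with angle $\arccos(1/5)$.
For $r=7,8,9,10,12,13$, we have $\nu(r)=9,10,12,16,20,26$, respectively.
\end{theorem}

\begin{lem}\label{lem:angle}
A system of $28$ equiangular lines in $\R^{14}$ has $\alpha\in\{1/3,1/5\}$.
With $\alpha=1/3$, the only system of at least $28$ lines in $\R^{14}$ is the system of $28$ lines in $\R^7$.
\end{lem}
\begin{proof}
The eigenvalue $-1/\alpha$ of $S$ has multiplicity at least $14$.
If it were irrational, then its conjugate would fill the rest of the spectrum and $S^2=27I$.
But a symmetric conference matrix has order $2$ modulo $4$.
So $1/\alpha$ is an integer.
It is odd because an even eigenvalue of a Seidel matrix is simple~\cite[Theorem 2.2]{GKMS}, and it is less than $7$ by the relative bound.

For $\alpha=1/3$ we follow~\cite{CKMY}.
Take vectors $v$ of norm $3/2$ on the lines and a vector $r$ of norm $2$ orthogonal to them.
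Then $r$ and the vectors $r/2\pm v$ generate an irreducible root lattice of rank at most $15$.
In it, $2h-4$ roots have inner product $1$ with $r$, where $h$ is the Coxeter number.
Hence $h\ge30$, the lattice is $E_8$, and all $56$ such roots occur.
\end{proof}

From now on, $X$ is a set of $28$ vectors of norm $5/2$ with mutual inner products $\pm1/2$, whose span $V$ has dimension at most $14$.
We freely replace a vector by its negative.
By Theorem~\ref{thm:small}, $\dim V=14$.
The frame operator $F$ of $X$ on $V$ satisfies
\begin{equation}\label{eq:trace}
\tr(F-5I)=0,\qquad \tr(F-5I)^2=14,
\end{equation}
and an eigenvalue $\lambda$ of $F$ corresponds to the eigenvalue $2\lambda-5$ of $S$.

\subsection{The 28 lines in $\R^7$}

Let $\Omega$ be the set of the $56$ minimal vectors of $E_7^*$.
They have norm $3/2$, and vectors on distinct lines have inner product $\pm1/2$.
Taking one vector from each line gives the frame operator $6I$.
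A set of two, three, or four vectors of $\Omega$ with mutual inner products $-1/2$ is a \textbf{pair}, \textbf{triad}, or \textbf{tetrad}.
The sum of a pair is a root, the sum of a tetrad is zero, and each triad extends to a unique tetrad.
If the lines of $\Omega$ in a subspace carry no tetrad, then they have representatives with all inner products $+1/2$, and so they are linearly independent.
We use two coordinate systems.

\medskip\noindent\textbf{Tetrad coordinates.}
A tetrad has the same span as three orthogonal roots $r_1,r_2,r_3$.
In the orthogonal complement $D=\R^4$, let $G_1=\{\pm e_1,\dots,\pm e_4\}$, and let $G_2$ and $G_3$ consist of the vectors in $\{\pm1/2\}^4$ with an even and an odd number of minus signs.
Then
\[
\Omega=\{(\pm r_1\pm r_2\pm r_3)/2\}\cup\{g\pm r_i/2 \;|\; g\in G_i,\ i=1,2,3\}.
\]
The twelve lines through $G_1\cup G_2\cup G_3$ are the \textbf{axes}, and two lines of $\Omega$ lie over each axis.
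Any symmetry of the axes may be used to change coordinates.
The vectors $g+\varepsilon r_i/2$ and $g'+\varepsilon'r_l/2$ form a pair exactly when
\begin{enumerate}[label=(P\arabic*),nosep]
\item $i=l$, $g'=-g$, and $\varepsilon'=\varepsilon$; or
\item $i=l$, $(g,g')=0$, and $\varepsilon'=-\varepsilon$; or
\item $i\ne l$ and $(g,g')=-1/2$.
\end{enumerate}
In (P2), $g-g'$ is a root, and each root of $D$ arises from exactly two axes in each $G_i$.
In (P3), $g-g'$ has norm $3$ and determines the two axes.
A nonzero vector of $D$ is orthogonal to at most three axes, and so to at most ten lines of $\Omega$, unless it is a multiple of a root.
A root is orthogonal to six axes.

\medskip\noindent\textbf{Root coordinates.}
For a root $\rho$, write $\rho^\perp=\R^6$.
Then $\Omega$ consists of the vectors $\pm\rho/2\pm e_i$ and the set $\Omega_\rho$ of vectors in $\{\pm1/2\}^6$ with an even number of minus signs.
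The $16$ lines of $\Omega_\rho$ give the frame operator $4I$.
Among the vectors with $(\omega,\rho)=1$, the only pairs are $\{\rho/2\pm e_i\}$.

\begin{lem}\label{lem:rest}
If disjoint tetrads cover all but four of the lines of $\Omega$, or of $\Omega_\rho$, then those four lines carry a tetrad.
\end{lem}
\begin{proof}
Every signed sum of a tetrad lies in $2E_7^*$.
The four lines over two orthogonal axes carry a tetrad, so both sets of lines can be partitioned into tetrads.
Hence every signed sum of the last four vectors lies in $2E_7^*$ and has norm $0$ or at least $6$.
These norms have average $6$ and are not all equal, so one of them is $0$.
\end{proof}

\subsection{Two models}

A \textbf{triple model} of $X$ is an isometric copy consisting of vectors $\mathbf 1_T-\frac16\mathbf 1\in\R^{18}$, where the sets $T$ are triples on $18$ points.
The inner products are $|T\cap T'|-1/2$, so two triples share at most one point.

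Let $f_1,\dots,f_{10}$ be the standard basis of $\R^{10}$.
A \textbf{star model} of $X$ is an isometric copy in $\R^{10}\oplus\R^7$ consisting of \textbf{sign vectors} in $\{\pm1/2\}^{10}$ and vectors $f_i+\omega$ with $\omega\in\Omega$.
The set $\{\omega \;|\; f_i+\omega\in X\}$, if nonempty, is the \textbf{star} at $i$; otherwise the coordinate $i$ is \textbf{empty}.
Equiangularity amounts to three conditions.
Two sign vectors differ in four or six places.
Distinct stars use distinct lines of $\Omega$.
Each star is a single vector, a \textbf{dipole} $\{\omega,-\omega\}$, a pair, a triad, or a tetrad.
We may change the sign of any coordinate, negating its star.
In either model, $W$ denotes the $3$-dimensional orthogonal complement of $V$ in the $17$-dimensional space $\mathbf 1^\perp$ or $\R^{10}\oplus\R^7$.

The quadratic space $\Q^{24}$ contains $E_8^3$, and its maximal even lattices form one genus~\cite[91:2]{OM}.
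So every even lattice in $\Q^{24}$ lies in a Niemeier lattice, that is, an even unimodular lattice of rank $24$.
By the Hasse--Minkowski theorem, this applies to every positive definite even lattice of rank at most $21$.
A direct proof is given in~\cite[Section 1.1]{DLY}.

\begin{prop}\label{prop:models}
The set $X$ has a triple model or a star model.
\end{prop}
\begin{proof}
Take a copy of $E_7$ orthogonal to $V$, and a minimal vector $\omega_0$ of its dual.
Together with the vectors $v+\omega_0$ for $v\in X$, it generates an even lattice $E$ of rank $21$.
Embed $E$ in a Niemeier lattice.
By~\cite[Chapter 16]{CS}, the root system is $A_{17}E_7$, $D_{10}E_7^2$, $D_{16}E_8$, or $E_8^3$.

If our $E_7$ lies in $E_8$, then there is a root $\omega_0+y$ with $y\perp E_7$ and $(y,y)=1/2$.
Then $(y,v)\in\frac12+\mathbb Z$ for all $v\in X$, so $F$ has an eigenvalue at least $14$, contrary to~\eqref{eq:trace}.
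For $A_{17}E_7$, the glue code is generated by $[3,1]$.
So each $v$ is a vector of norm $5/2$ in one of the classes $[3],[9],[15]$ of $A_{17}^*$, and we obtain a triple model.
For $D_{10}E_7^2$, the nonzero glue words are $[1,1,0]$, $[3,0,1]$, and $[2,1,1]$, and we obtain a star model.
\end{proof}

Call a star model \textbf{reducible} if $W$ has an orthogonal basis in $(D_{10}\oplus E_7)\otimes\Q$ with norms $(2,6,16/3)$, $(2,2,4)$, $(2,8,16)$, or $(4,4,4)$.

\begin{lem}\label{lem:reducible}
If $X$ has a reducible star model, then it has a triple model that uses only $14$ points, or a star model with $W\subset\R^{10}$ or $W\subset\R^7$.
\end{lem}
\begin{proof}
Each of the four forms is rationally equivalent to a sum of three squares, and so to $A_3$.
Hence $E\oplus A_3$ embeds in $\Q^{24}$, and the proof of Proposition~\ref{prop:models} gives a model in which $W$ is spanned by a root system $A_3$.
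This root system lies in $A_{17}$, $D_{10}$, or $E_7$.
In the first case there are four points that no triple separates, and so they lie in no triple.
\end{proof}

\section{Nine families and their characteristic polynomials}\label{sec:types}

We say that $X$ is of one of the following types if it has a model of the stated form.
In types A3--A6 and C1, the stars occupy the first coordinates.
\begin{enumerate}[nosep]
\item[A1.] $28$ triples on $14$ of the points.
\item[A2.] Seven tetrads.
\item[A3.] Six tetrads, and four sign vectors that agree on the last four coordinates.
\item[A4.] Three tetrads and four dipoles in $\Omega_\rho$, and eight sign vectors that agree on the last three coordinates.
\item[A5.] Six dipoles that span a $4$-dimensional space, and $16$ sign vectors.
\item[A6.] The coordinates form blocks of sizes $4,4,2$. Each coordinate in block $i$ has a pair $\{r_i/2\pm g\}$ with $g\in G_i$, and eight sign vectors have sum zero on each block.
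\item[B.] $26$ vectors in a hyperplane of $V$, and two more.
\item[C1.] Seven triads with the same sum $\omega_0$, and seven sign vectors whose sets of positive coordinates are the lines of a Fano plane on the first seven coordinates.
\item[C2.] Nine coordinates are the points of the affine plane of order $3$, and $L_1,L_2,L_3$ are parallel lines. Each point of $L_i$ has a pair $\{r_i/2\pm g\}$ with $g\in G_i$, and the tenth star is $\{-(r_1+r_2+r_3)/2\}$. The other nine lines of the plane are the sets of negative coordinates of nine sign vectors.
\end{enumerate}
Any equiangular set of one of these forms spans at most $14$ dimensions.
For A6 and C2, there is a normal vector with $\R^7$-component $r_i$ for each $i$.
For C1, there are two normal vectors on the last three coordinates and one with $\R^7$-component $\omega_0$.
The other cases are immediate.

\begin{prop}\label{prop:spectra}
Types A1--A6 have characteristic polynomial $p_1$, type B has $p_2$, and types C1 and C2 have $p_2$ or $p_3$.
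All three polynomials occur.
\end{prop}
\begin{proof}
By~\eqref{eq:trace}, twelve eigenvalues of $F$ determine the other two.
In particular, twelve eigenvalues in $\{4,6\}$ give $p_1$.
A star with sum zero contributes no terms to $F$ that mix $\R^{10}$ and $\R^7$.
Four vectors with the Gram matrix of a tetrad have frame operator $2\Pi$, where $\Pi$ denotes a projection of rank $3$.

For A1, the uncovered pairs of points form a perfect matching with adjacency matrix $M$, and $F=5I-M$ on the sum-zero vectors of $\R^{14}$.
For A2, $F=4I\oplus6I$.
For A3, $F$ is $4I+2\Pi$ on the first six coordinates and, by Lemma~\ref{lem:rest}, $6I-2\Pi'$ on $\R^7$.
For A4, the sign vectors restrict to a regular simplex with frame operator $2I$ on the first seven coordinates.
So $F$ is diagonal there with entries $4$ and $6$, and it is $4I+2\Pi$ on $\rho^\perp$.
For A5, the sign vectors have frame operator $4I$ by the relative bound.
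The six lines of $\Omega$ consist of a tetrad and the two lines over one axis, and give the eigenvalues $6,4,4,4$.

For A6, $F$ has eigenvalues $6,6,4,4$ on $D$.
Orient the sign vectors to agree on the last two coordinates.
Their first eight coordinates give eight roots in a $6$-dimensional space, with inner products $0$ or $-1$.
As in the proof of Lemma~\ref{lem:sign}(c) below, these form two orthogonal $4$-cycles, each with sum zero.
Each cycle gives $F$ the eigenvalues $6,4,4$.
Also $f_9-f_{10}$ and $f_1+\dots+f_4+2r_1$ have eigenvalue $6$.

For B, the $26$ vectors have frame operator $5I$ on the hyperplane.
So the projections of the other two vectors $v,v'$ on it have norm $13/10$.
Orient $v,v'$ to have the same normal component, of norm $6/5$.
Then $(v,v')=1/2$ by the Cauchy--Schwarz inequality, and $v-v'$ has eigenvalue $7$.
The eigenvalue $5$ has multiplicity at least $11$, and we obtain $p_2$.

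For C1, $F=5I$ on the sum-zero vectors in the first seven coordinates.
Each of the $27$ vectors with $(\omega,\omega_0)=1/2$ forms a pair with ten others, and with exactly one in each triad of sum $\omega_0$ that does not contain it.
So the pairs among the six unused vectors form a cubic graph, with adjacency matrix $A$, say.
The projections of these six vectors on $\omega_0^\perp$ have Gram matrix $I-A+J/3$.
Thus $F$ has eigenvalues $6,5,5,5,5,2$ on $\omega_0^\perp$ if the graph is $K_{3,3}$, and $6,6,5,5,3,3$ if it is the prism.

For C2, $F=5I$ on the $6$-dimensional space of functions on the plane with sum zero on each $L_i$, and on the differences of the three vectors $\mathbf 1_{L_i}/3+r_i/2$.
Let $g_i\in G_i$ span the unused axis.
On $D$ we have $F=6I-2\sum g_ig_i^\top$.
Its eigenvalues are $6,5,5,2$ if the $g_i$ are independent and $6,6,3,3$ otherwise.

Both choices of the $g_i$ are possible, so $p_2$ and $p_3$ occur.
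A partition of the lines of $\Omega$ into tetrads gives $p_1$.
\end{proof}

\section{The star model}\label{sec:star}

Our aim in this section is the following.

\begin{theorem}\label{thm:star}
If $X$ has a star model, then it is of one of the types A1--A6, C1, C2.
\end{theorem}

Let $Z$ be the projection of $W$ to $\R^7$, let $\Delta$ be its orthogonal complement in $\R^7$, and put $m=\dim Z$.
The \textbf{level} of $\omega\in\Omega$ is its projection on $Z$, and $\Omega_0$ is the set of lines of level zero.
If $(x,z)\in W$ and $\omega$ is in the star at $i$, then $x_i=-(z,\omega)$.
So the vectors of a star share a level, which is zero for dipoles and tetrads.
The space $W\cap\R^{10}$ has dimension $3-m$ and is supported on the empty coordinates.

Suppose that there are $a$ sign vectors and $k$ stars, of which $p$ are dipoles, and that the stars use $u$ lines of $\Omega$.
Put $b=28-a$.
Checking each kind of star gives
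\begin{equation}\label{eq:b}
b=u+p\le(4k+2u)/3,
\end{equation}
with equality only if all stars are dipoles or tetrads.
Let $j$ be the dimension of the projection of $W$ to $\R^{10}$.
The sign vectors span at most $10-j$ dimensions.
The stars span $4+j$ dimensions, so $j=3$ exactly when their levels span $Z$.
By Theorem~\ref{thm:small} and the relative bound,
\begin{equation}\label{eq:j}
a\le16,12,10,9\quad\text{and}\quad u\le6,10,16,28\qquad\text{for } j=0,1,2,3.
\end{equation}
Finally, call $\delta=b-k$ the \textbf{excess}, and let $\gamma$ be the number of triads plus twice the number of tetrads among the stars.
Then $\gamma\ge b-2k$.

\subsection{Sign vectors and triads}

The \textbf{pattern} of a sign vector on a set of coordinates is its restriction to them, taken up to sign.
Three distinct patterns are linearly independent.
The inequality used for part (d) below comes from the proof of the Gr\"unbaum conjecture in~\cite{DL}.

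\begin{lem}\label{lem:sign}
\begin{enumerate}[label=(\alph*),nosep]
\item At most two sign vectors share a pattern on five coordinates. At most four agree on four coordinates, and if four do, then their remaining parts sum to zero.
\item If all sign vectors share a pattern on three coordinates, then $a\le10-j$.
\item If they share a pattern on two coordinates, then $a\le11-j$. If they are also dependent, then this pattern lies in their span.
\item If $a=9$ and $j=3$, then, up to signs, the sign vectors are as in type C2. The projection of $W$ to $\R^{10}$ consists of the vectors with a value $t_i$ on each $L_i$ and tenth coordinate $-t_1-t_2-t_3$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a)--(c), orient the vectors to agree on the given coordinates, and consider their remaining parts.
Part (a) follows by computing the norm of their sum.
A relation among the sign vectors is a relation among the remaining parts with coefficient sum zero.
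In (b) the remaining parts have negative inner products, so the coefficients of any relation have one sign.
In (c) they are roots in $\{\pm1/2\}^8$ with inner products $0$ or $-1$.
By the Perron--Frobenius theorem, each connected component has at most one relation, and it has positive coefficients.
Three such roots cannot sum to zero, so a dependent component spans at least three dimensions.
Hence there are at most two dependent components, and (c) follows.

(d) Let $P$ be the projection onto a plane in the kernel of the Gram matrix.
Its product with the Seidel matrix has trace $-10$, so $\sum_{i,l}|P_{il}|\ge12$.
Write $P_{il}=s_is_l\cos(\theta_i-\theta_l)$ with $s_i\ge0$, $\sum s_i^2=2$, and $\sum s_i^2e^{2\mathrm i\theta_i}=0$.
We have
\[
|\cos\theta|\le\tfrac23+\tfrac7{18}\cos2\theta-\tfrac1{18}\cos4\theta,
\]
since the difference is $(c-\frac12)^2\bigl(1-\frac49(c+\frac12)^2\bigr)$ with $c=|\cos\theta|$.
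Therefore $12\le\frac23(\sum s_i)^2+\frac7{18}|\sum s_ie^{2\mathrm i\theta_i}|^2$.
By Bessel's inequality, the two squares sum to at most $18$, so equality holds throughout.
The $s_i$ are thus equal, and after switching the $\theta_i$ take three values $2\pi/3$ apart, three times each.
The sign vectors form three groups with a common sum, with inner product $-1/2$ within groups and $1/2$ between them.
This sum has norm $9/2$, so we may take it to be $(\frac12,\dots,\frac12,\frac32)$.
Each group then partitions the first nine coordinates into three negative sets of size $3$, and sets from different groups meet once.
These are three parallel classes of the affine plane, and the last assertion follows.
\end{proof}

Suppose that $z\in Z$ is orthogonal to a tetrad, so that $z\in D$ in tetrad coordinates, and that $z$ is not orthogonal to some triad of $X$.
By (P1)--(P3), that triad lies over vectors $g,g',g''$ with $(g,g')=0$ and $(g,g'')=(g',g'')=-1/2$.
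We may take $g''=e_2$ and $g,g'=\frac12(1,-1,\pm1,\mp1)$.
After scaling, $z=(3,1,\tau,\tau)$ with $\tau\ge0$, and its absolute values on the axes are
\begin{equation}\label{eq:tau}
3,\quad 1,1,1,\quad \tau,\tau,\quad 2,2,\quad |1\pm\tau|,\quad |2\pm\tau|.
\end{equation}
We always start from a triad on which $|(z,\omega)|$ is largest, so that every triad of $X$ has absolute value at most $1$.
If $\tau=0$, then the vectors of value $1$ on the axes are $e_2$ and $\frac12(1,-1,\pm1,\pm1)$, and every triad of value $1$ uses a line over $e_2$.

\begin{lem}\label{lem:gamma}
Let $z\in Z$ be nonzero.
If $z$ is a multiple of a root, then $\gamma\le8$, with equality only if there are four tetrads.
Otherwise either $\gamma\le6$, or $z$ is orthogonal to no tetrad of $\Omega$ and $\gamma\le k$.
\end{lem}
\begin{proof}
If $z$ is a root $\rho$, then all triads and tetrads of $X$ lie in $\Omega_\rho$, and the claim follows.
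If $z$ is orthogonal to no tetrad, then no star is a tetrad.
So let $z\in D$ be not a multiple of a root.
If it is orthogonal to all triads of $X$, then $\gamma\le10/2$.
Otherwise use~\eqref{eq:tau}.
If $\tau=0$, then the eight lines orthogonal to $z$ contribute at most $4$ to $\gamma$, and there are at most two other triads.
If $\tau>0$, then at most six lines are orthogonal to $z$, and they contribute at most $2$.
At most six axes have value in $(0,1]$, so there are at most four other triads.
\end{proof}

When $X$ has a triad of nonzero level, we may instead use tetrad coordinates \textbf{based} at this triad.
The triad is then $\{(r_1+r_2+r_3)/2-r_i \;|\; i=1,2,3\}$, and
\begin{equation}\label{eq:base}
Z=\R z'\oplus(Z\cap D),\qquad z'=r_1+r_2+r_3+\zeta,\quad\zeta\in D.
\end{equation}
The vector $z'$ has value $1$ on the triad, $\pm3$ on the fourth line of its tetrad, and $(\zeta,g)\pm1$ on $g\pm r_i/2$.

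\subsection{The cases $m\le2$}

\begin{lem}\label{lem:m0}
If $m=0$, then $X$ is of type A2 or A3. If $j=0$, then $X$ is of type A5.
Hence, if the model is reducible, then $X$ is of type A1, A2, A3, or A5.
\end{lem}
\begin{proof}
Let $m=0$.
Then $k\le7$, and $k\ge5$ since $b\ge19$.
The patterns on the empty coordinates span at most $7-k$ dimensions.
By Lemma~\ref{lem:sign}(a), we have $a\le0,4,4$ for $k=7,6,5$.
Since $b\le4k$, this gives A2, A3, and a contradiction, respectively.
If $j=0$, then \eqref{eq:b} and \eqref{eq:j} force $a=16$ and $p=u=6$.
The last statement follows from Lemma~\ref{lem:reducible}.
\end{proof}

\begin{lem}\label{lem:m1}
If $m=1$, then the model is reducible or $X$ is of type A1, A4, or C1.
\end{lem}
\begin{proof}
Let $z$ span $Z$.
Here $j\ge2$, so $b\ge18$ and $5\le k\le8$.
The patterns on the empty coordinates span at most $8-k$ dimensions.
If $k=8$, then $a=0$ and $\gamma\ge12$, contrary to Lemma~\ref{lem:gamma}.
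If $k=5$, then $\gamma\ge8$.
So $z$ is a root, four tetrads cover $\Omega_0$, and the fifth star has nonzero level and size at most $2$.
Then $j=3$ and $a+b\le27$.

Let $k=6$.
Then $a\le8$, so $\gamma\ge8$.
Hence $z$ is a root, the stars are four tetrads and two pairs, $j=3$, and each of two patterns occurs four times.
The patterns are orthogonal by Lemma~\ref{lem:sign}(b) and lie in $V$ by Lemma~\ref{lem:sign}(a).
So $W$ has an orthogonal basis with norms $(2,2,4)$.

Let $k=7$.
Orient the sign vectors to agree on the empty coordinates; we have $a\le10-j$.
If $j=2$, then equality holds in \eqref{eq:b} with $u=16$, which gives type A4.
So let $j=3$.
Then $b\ge21$ and $\gamma\ge7$.

Suppose that $z$ is a root and that $n\ge1$ stars have nonzero level, which we may take to be the same level.
The other stars have at most $\min\{4(7-n),(60-4n)/3\}$ vectors.
So either $n=2$ and $b\le21$, or $n=3$ and $b\le22$.
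The sign vectors have constant sum on these $n$ coordinates, so $a\le2n$ by Lemma~\ref{lem:sign}(a).
Hence $n=3$, $a=6$, and the constant is $\pm1/2$.
Now $W$ has an orthogonal basis with norms $(2,6,16/3)$.

Otherwise, by Lemma~\ref{lem:gamma}, the stars are seven triads of nonzero level, and $a=7$.
On the seven occupied coordinates, the sign vectors have inner products $-1/4$ or $-5/4$.
Computing the norm of their sum shows that all are $-1/4$ and that the sum has norm $7/4$.
After changing signs the sum is $(-\frac12,\dots,-\frac12)$, and the positive sets form a Fano plane.
Only constant vectors have the same inner product with all seven restrictions, so the seven triads have the same level.

Use \eqref{eq:base}.
At least $18$ of the $24$ lines over the axes have value $\pm1$, so $\zeta$ is orthogonal to at least six axes.
If $\zeta=0$, then all the triads have sum $z'/2$, and $X$ is of type C1.
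Otherwise $\zeta$ is twice a root, and $z'/2\in E_7^*$ has norm $7/2$.
Such vectors form one orbit under the Weyl group.
Writing $\Omega=\{\pm(e_i+e_l-\frac14\mathbf1)\}\subset\R^8$, we may therefore take $z'=\frac12\mathbf1-4e_8$.
The triads then partition the $21$ edges $\{i,l\}$ of $K_7$.
Adjoin to each edge the coordinate of its star.
Together with the Fano lines, this gives $28$ triples on $14$ points with the same Gram matrix as $X$.
\end{proof}

\begin{lem}\label{lem:m2}
The case $m=2$ does not occur.
\end{lem}
\begin{proof}
If $k=9$, then $a=0$ and $\gamma\ge10$, contrary to Lemma~\ref{lem:gamma}.
If $k\in\{7,8\}$, then there are at most $9-k$ patterns on the empty coordinates, so Lemma~\ref{lem:sign}(c) applies.
If $k\le6$, we use \eqref{eq:j}.
In either case \eqref{eq:b} excludes $j=1$, and we obtain
\begin{equation}\label{eq:need}
j=2,\ \delta\ge11,\ \gamma\ge3\qquad\text{or}\qquad j=3,\ \delta\ge12,\ \gamma\ge4.
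\end{equation}

\emph{Case 1: $\Omega_0$ carries a tetrad.}
Then $Z\subset D$.
If $X$ has a triad of nonzero level, then $Z=\{(3c,c,\tau,\tau)\}$.
By \eqref{eq:tau}, excess can come only from the levels given by the linear forms $0,c,2c,\tau$, and these contribute at most $4,4,2,2$.
So $\delta\ge11$ forces $j=3$.
Then $\delta=12$ forces four dipoles and $\gamma\le2$, a contradiction.

Hence $\gamma\ge3$ gives $|\Omega_0|\ge7$, and the plane $D\cap\Delta$ is spanned by two axes.
If they are not orthogonal, then (P1)--(P3) allow no pair of nonzero level, and $\delta\le|\Omega_0|=10$.
So we may take $Z=\langle e_3,e_4\rangle$.
The eight lines of $\Omega_0$ carry two stars of size at least $3$ and contribute at most $6$ to $\delta$.
All other excess comes from at most four pairs at each of the levels $(e_3\pm e_4)/2$.
By \eqref{eq:need}, $j=3$, the stars are two tetrads and six pairs, and $a=8$.

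By Lemma~\ref{lem:sign}(c), the sign vectors have sum zero on the block of coordinates belonging to each of these two levels.
So the blocks have sizes $4$ and $2$.
On the smaller block together with the empty coordinates, only two patterns are possible, and they are orthogonal.
By Lemma~\ref{lem:sign}(a), the other six coordinates then give eight distinct lines through $\{\pm1/2\}^6$, all of one parity and with sum zero on the larger block.
There are only six such lines.

\emph{Case 2: $\Omega_0$ carries no tetrad.}
Then $X$ has $\gamma$ triads, all of nonzero level.
Use \eqref{eq:base}, and let $z$ span $Z\cap D$.
We claim that $z$ is a multiple of a root.
If $j=2$, this holds because $z$ is orthogonal to $u\ge\delta+\gamma\ge14$ lines.

Suppose that $j=3$ and that the claim fails.
Since $\gamma\ge4$, some triad is not orthogonal to $z$, so \eqref{eq:tau} applies.
For such a triad, over $g,g',g''$, the values $(\zeta,g)$ and $(\zeta,g')$ differ by $2$, and their mean is the value of $z'$ on the triad.
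In particular, three given axes support at most one triad.
If $\tau=0$, then all these triads have the same mean and use the axis $e_2$, so there is only one.
At most two triads are orthogonal to $z$, and so $\gamma\le3$.
Let $\tau>0$.
A second triad orthogonal to $z$ would consist of the fourth line of the base tetrad and a pair (P1), on which $z'$ has values $\pm3$ and $\pm1$.
So there is none, and at least three triads are not orthogonal to $z$.

By \eqref{eq:tau}, this forces $\tau=1$.
Indeed, for other $\tau>0$, at most four axes have value $1$, and three axes share a smaller positive value only if $\tau=1/2$, when both values have exactly three axes.
For $\tau=1$, the vectors of value $1$ on the axes are $e_i$ and $s_i=e_i+\frac12(1,-1,-1,-1)$ for $i=2,3,4$.
Put $\zeta_i=(\zeta,e_i)$ and $\theta=(\zeta,s_i-e_i)$.
For $\{i,l,n\}=\{2,3,4\}$, a triad over $e_i,e_l,s_n$ or over $s_i,s_l,e_n$ requires
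\[
|\zeta_i-\zeta_l|=2\quad\text{and}\quad|(\zeta_i+\zeta_l)/2-\zeta_n\mp\theta|=1,
\]
respectively.
At most two sets $\{i,l\}$ satisfy the first equation.
So three triads require two such sets, one of which satisfies the second equation with both signs.
This forces $\theta=0$ and two of the $\zeta_i$ to be equal.
But then the triads have a common level, which is attained by only six lines.
This proves the claim.

Take root coordinates for $z=\rho$, and a unit vector $y\in Z\cap\rho^\perp$ with, say, $n$ zero coordinates.
All triads lie in $\Omega_\rho$.
The pairwise sums of a triad are three roots with disjoint supports, none orthogonal to $y$, so $n\le3$.
Suppose that $\Omega_\rho$ contains $q$ of the pairs of $X$, and $o$ lines that are in no star of size at least $2$.
It contributes $\delta'=16-\gamma-q-o$ to the excess.
We have $\delta\le\delta'+n$, and $\delta=\delta'$ if $j=2$.

Now consider the identity $\sum(y,\omega)^2=4$ over the lines of $\Omega_\rho$.
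A triad contributes at most $1/2$ and a pair at most $1$, with equality only if $y$ is parallel to its sum.
The $o$ lines contribute at most $1+o/2$, by Gershgorin's bound.
So either $o=0$ and $\gamma+2q\ge8$, or $o\ge1$ and $\gamma+2q+o\ge6$.
In the latter case, equality implies that $y$ is parallel to a vector of $\Omega_\rho$, whence $q=n=0$.
As $\gamma\ge3$, it follows that $\gamma+q+o\ge6$, that is, $\delta'\le10$.
By \eqref{eq:need}, $j=3$, $\gamma\ge4$, and $n\ge2$.
The $2^{n-1}$ vectors of $\Omega_\rho$ on which $y$ is largest have inner products $+1/2$, so $o\ge2^{n-1}$.
If $n=3$, then $\delta\le8+3$.
If $n=2$, then $\delta\ge12$ forces $(\gamma,q,o)=(4,0,2)$, which is a case of equality.
Both are impossible.
\end{proof}

\subsection{The case $m=3$}

Now $\dim\Delta=4$, and by Lemma~\ref{lem:m0} we may assume that $j\ge1$.
From \eqref{eq:b} and \eqref{eq:j}, we obtain
\begin{equation}\label{eq:need3}
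j=1,\ p\ge6;\qquad\text{or}\qquad j=2,\ \delta\ge8,\ p\ge2;\qquad\text{or}\qquad j=3,\ \delta\ge9.
\end{equation}
Moreover, if $j=3$ and some star has level zero, then $a\le8$ by Lemma~\ref{lem:sign}(d), and so $\delta\ge10$.

\begin{lem}\label{lem:m3a}
If $\Omega_0$ carries a tetrad, then the model is reducible.
\end{lem}
\begin{proof}
Here $D\cap\Delta$ is a line.
If $j=1$, then $|\Omega_0|\ge6$, so this line is an axis, say $e_1$.
The stars are six dipoles and four single vectors with parallel levels.
Up to signs, these levels must all be $\frac12(0,1,1,1)$, and we obtain the norms $(2,6,16/3)$.

Let $j\ge2$.
By (P1)--(P3), $\delta\le6$ unless the line is spanned by a root, say $e_1-e_2$.
Put $u_1=(e_1+e_2)/2$ and $u_2,u_3=(e_3\pm e_4)/2$.
There are four lines of level zero, two disjoint pairs at each level $u_i$, and two lines, not forming a pair, at each level $u_i\pm u_l$.
Thus some star has level zero.
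If $j=3$, then the stars are four dipoles and six pairs, and we obtain the norms $(4,4,4)$.

If $j=2$, then the levels used lie in a plane.
So $a=10$, and the stars are four dipoles, four pairs at levels $u_1$ and $u_2$, say, and two single vectors at levels among $u_1\pm u_2$.
If these two levels agree, we obtain the norms $(2,8,16)$.
If they differ, then on the last six coordinates the sign vectors are orthogonal to $(1,1,0,0,1,1)$ and $(0,0,1,1,1,-1)$.
Each then has the pattern $(-,-,*,*,+,+)$ or $(*,*,-,-,+,-)$, so $a\le8$ by Lemma~\ref{lem:sign}(a), a contradiction.
\end{proof}

For the rest of this section, $\Omega_0$ carries no tetrad.
Thus $|\Omega_0|\le4$ and $j\ge2$.

\begin{lem}\label{lem:m3b}
No star is a triad.
\end{lem}
\begin{proof}
Otherwise use \eqref{eq:base}, and let $P$ be the plane in $D$ orthogonal to $Z\cap D$.
Call a pair or dipole in $\Omega$ a \emph{link} if its vectors have equal levels and avoid the lines of the base triad.
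Then $\delta-2$ is at most the number of links.
By (P1)--(P3), the links arise from the vectors of $P\cap D_4^*$, taken up to sign, as follows.
\begin{itemize}[nosep]
\item A unit vector $g$ gives one link if $|(\zeta,g)|$ is $0$, $1$, or $4$. This is a pair (P1), a dipole, or a pair with the fourth line of the base tetrad, respectively.
\item A root $r$ gives three links if $(\zeta,r)=\pm2$, in which case we call it \emph{active}.
\item A vector $n$ of norm $3$ gives two links if $(\zeta,n)=0$, and one if $(\zeta,n)=\pm2$.
\end{itemize}
If $P$ contains two non-orthogonal axes, then all links lie on seven lines and at most three are dipoles, so $\delta\le7$.
If $P$ contains two orthogonal axes, then it contains two roots and no vector of norm $3$.
So $\delta\le7$ unless both roots are active.
In that case $\zeta$ has values $0$ and $\pm2$ on the two axes.
There are seven links, none a dipole, and three of them lie in one triad.
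Thus $\delta\le8$ and $p=0$.

Suppose that $P$ contains at most one axis, so $p\le1$.
If it contains two roots, then $P\cap D_4^*=A_2$ and at most two roots are active.
If it contains just one root $r$, then the other vectors of norm at most $3$ are among $g,g\pm r$ with $g\perp r$, or among $n,n-r$.
If it contains no root, then it has at most three vectors of norm at most $3$.
In each case the list above gives at most six links, so $\delta\le8$.
All of these conclusions contradict \eqref{eq:need3}.
\end{proof}

Let two pairs on four distinct lines have differences $\eta,\eta'$, of norm $4$, and sums $\sigma,\sigma'$.
Then
\begin{equation}\label{eq:pairs}
(\eta,\eta'),\ (\eta,\sigma'),\ (\sigma,\eta'),\ (\sigma,\sigma')\quad\text{are all $\pm1$, or one is $\pm2$ and the others are $0$.}
\end{equation}

\begin{lem}\label{lem:m3c}
We have $|\Omega_0|\le2$, and $Z$ contains a root $\rho$. If $j=2$, we may take $\rho\in W$.
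\end{lem}
\begin{proof}
Suppose that three vectors of level zero have inner products $+1/2$, and let $U$ be their span.
The difference $\eta\in\Delta$ of a pair of $X$ on other lines has inner products in $\{0,\pm1\}$ with them.
The inverse of their Gram matrix is $I-J/5$.
So the component of $\eta$ on the line $\Delta\cap U^\perp$ has norm $h\in\{4,16/5,14/5,2,6/5\}$.
These numbers lie in distinct rational square classes, so we may orient all such differences to have the same component.
If $h>2$, then by \eqref{eq:pairs} their projections on $U$ are mutually obtuse, so there are at most four.
If $h=2$, the projections are mutually non-acute roots of $A_2$, so there are at most three.
If $h=6/5$, there are six possible projections, and two opposite ones would give a non-integral inner product; again there are at most three.
A fourth line in $\Omega_0$ has a component of norm $6/5$, and so forces $h=6/5$.
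Hence $\delta\le7$, contrary to \eqref{eq:need3}.

If $j=2$, then $u\ge16$, so $W\cap\R^7$ is spanned by a root.
Let $j=3$.
There are $q\ge9$ pairs on distinct lines with differences $\eta_i\in\Delta$: take the pairs of $X$ and, if $p=2$, a pair on the two lines of $\Omega_0$.
Call $\eta_l$ a neighbour of $\eta_i$ if $(\eta_i,\eta_l)=\pm2$.
Suppose that $\eta_i$ has five neighbours, oriented to have inner product $2$ with it.
The five vectors $\eta_l-\eta_i/2$ have norm $3$, and their mutual angles are $\arccos(1/3)$ or at least $\pi/2$.
Five such angles cannot sum to $2\pi$, so these vectors are not coplanar.
Hence $\eta_i$ and its neighbours span $\Delta$, and the root $\sigma_i$ lies in $Z$ by \eqref{eq:pairs}.

Otherwise, since $\dim\Delta=4$,
\[
4q^2\le\sum_{i,l}(\eta_i,\eta_l)^2\le q(16+16+q-5).
\]
So $q=9$, the $\eta_i$ have frame operator $9I$ on $\Delta$, and each has four neighbours and four inner products $\pm1$.
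A vector $\omega$ of level zero would give $\sum(\omega,\eta_i)^2=27/2$, which is not an integer.
So $p=0$ and $a=9$.
By Lemma~\ref{lem:sign}(d), two of the pairs have the same level, so $\sigma_i-\sigma_l\in\Delta$ for some $i\ne l$.
By \eqref{eq:pairs}, the projection of each $\sigma_i$ on $\Delta$ has norm $4/9$.
Thus $\sigma_i-\sigma_l$ has norm less than $2$, and $\sigma_i=\sigma_l$.
But then $(\eta_i,\eta_l)=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:m3d}
The set $X$ is of type A6 or C2.
\end{lem}
\begin{proof}
Take root coordinates for $\rho$.
Let $z_1,\dots,z_6$ be the projections of $e_1,\dots,e_6$ on the plane $Z\cap\rho^\perp$, and suppose that $n$ of them vanish.
Let $\delta'$ be the number of pairs and dipoles of $X$ in $\Omega_\rho$.
Then $\delta\le\delta'+n$, and $\delta=\delta'$ if $j=2$.
We first show that $n=4$.

Suppose that $n\in\{2,3\}$.
Each vertex of the zonotope $\sum[-z_i/2,z_i/2]$ is the level of exactly $2^{n-1}$ vectors, and these lie in no pair or dipole of $X$.
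As $p\le2$, we obtain $\delta'\le5$ if $n=3$, and $\delta'\le6$ if $n=2$ and there are at least six vertices.
If $n=2$ and there are four vertices, then the $z_i$ lie in two directions.
In a zero level, the terms in each direction would cancel separately, giving $|\Omega_0|\ge4$.
So $p=0$ and again $\delta'\le6$.
Each of these contradicts \eqref{eq:need3}.

Suppose that $n\le1$.
Then $\delta'\ge8$, so the lines of $\Omega_\rho$ split into $p$ dipoles, $8-p$ pairs, and $p$ further lines.
The dipoles and the differences of the pairs span $\Delta$.
Indeed, otherwise \eqref{eq:pairs} would give seven lines in $\R^3$ at mutual angles at least $\pi/3$, whereas the kissing number of $\R^3$ is $12$.
So, if the sum of one of these pairs is not in $Z$, then its projection on $\Delta$ has norm at least $1/4$.
The norms of the levels of the $16$ lines add up to $8$.
Such a pair contributes at most $7/8$ to this sum.
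Each further line contributes at most $4/3$, because it has inner product $\pm1/2$ with a dipole.
Since $\frac78(8-p)+\frac43p<8$, the space $Z\cap\rho^\perp$ contains a root, say $\sigma=e_5+e_6$.

The eight vectors of $\Omega_\rho$ with $(\omega,\sigma)=1$ are $\sigma/2\pm h_i$, where $h_1,\dots,h_4$ is an orthonormal basis of $\langle e_1,\dots,e_4\rangle$.
At most $p$ of them are unpaired, so at least three of the $h_i$ lie in $\Delta$.
Not all four do, since $n\le1$.
Hence $p=2$, and $Z\cap\rho^\perp$ is spanned by $\sigma$ and a vector $h_4+\tau(e_5-e_6)$.
This vector takes each of the values $\tau\pm1/2$ on four of the other eight lines.
So $|\Omega_0|\in\{0,4\}$, a contradiction.

Therefore $n=4$ and $Z$ is the span of a tetrad.
In tetrad coordinates, $\Delta=D$.
So $p=0$, $j=3$, and up to sign every pair of $X$ has the form $\{r_i/2\pm g\}$, with at most four for each $i$.
If there are ten pairs, then $a=8$.
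The sign vectors have sum zero on each of the three blocks of coordinates, so the block sizes are even, and $X$ is of type A6.
Otherwise there are nine pairs, one single vector, and nine sign vectors, and Lemma~\ref{lem:sign}(d) gives type C2.
\end{proof}

Lemmas~\ref{lem:m0}--\ref{lem:m3d} prove Theorem~\ref{thm:star}.

\section{The triple model}\label{sec:triple}

\begin{theorem}\label{thm:triple}
If $X$ has a triple model but no star model, then it is of type A1 or B.
\end{theorem}

Throughout the proof, suppose that $X$ is a counterexample.
Let $K$ be the space of real functions on the $18$ points with sum zero on every triple of $X$, so that $W=K\cap\mathbf1^\perp$.
We repeatedly use the following consequence of the definition of $\nu$.
\begin{equation}\label{eq:rank}
\parbox{0.85\textwidth}{If more than $\nu(r)$ of the triples lie in a set of $s$ points, then the functions on this set with sum zero on these triples form a space of dimension at most $s-r-1$.}
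\end{equation}

\subsection{Even sets}

Call a set of points \textbf{even} if it has even size and meets every triple in $0$ or $2$ points.
Reducing $W\cap\mathbb Z^{18}$ modulo $2$ gives a $3$-dimensional binary code $\mathcal C$ of even sets.

\begin{lem}\label{lem:even}
There is no even set of size $4$, $8$, or $16$, and $\mathcal C$ contains a set of size $12$.
\end{lem}
\begin{proof}
If an even set had size $16$, then every triple would contain one of the other two points, and there would be at most $16$ triples.

Suppose that an even set has size $8$, and use the other ten points as coordinates.
Send a triple on those ten points to the sign vector that is positive exactly on it.
Send a triple $\{i,s,s'\}$, with $s,s'$ in the even set, to $f_i+\omega$, where $\omega=e_s+e_{s'}-\frac14\mathbf1\in\R^8$.
This preserves inner products and gives a star model.

Suppose that an even set $Q$ has size $4$.
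The triples that meet $Q$ define a graph on $Q$ with $q\le6$ edges.
By \eqref{eq:rank}, the restriction of $K$ to the other $14$ points has dimension at most $1$.
So the graph has at least two bipartite components, and $q\le2$.
If $q=0$, then $X$ is of type A1.
If $q=1$, then the restriction is zero by \eqref{eq:rank}.
So $K$ has dimension $3$ and contains the indicator of an unused point, which gives $\dim W=2$.
If $q=2$, then the restriction is nonzero, so the other $26$ triples span at most $13$ dimensions and $X$ is of type B.

Finally, half the size, modulo $2$, is a quadratic form on $\mathcal C$.
It has a nontrivial zero because $\dim\mathcal C=3$.
\end{proof}

Call the $12$ points of such a set \textbf{vertices} and the other six \textbf{colours}.
Then $X$ consists of $t\le4$ triples of colours and the $28-t$ edges of a properly edge-coloured graph $\Gamma$.
The function $w_0$, equal to $1$ on vertices and $-2$ on colours, is orthogonal to $\mathbf1$ and to the edges.
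So if $t>0$, then the edges lie in a hyperplane of $V$.
As $\nu(13)=26$ and $X$ is not of type B, we have $t\in\{0,3,4\}$.

If $t\ge3$, then we can name the colours so that $X$ contains $\{c_1',c_2,c_3\}$, $\{c_1,c_2',c_3\}$, and $\{c_1,c_2,c_3'\}$.
For $w\in K$, the number $h(w)=w(c_i')-w(c_i)$ does not depend on $i$.
If $t=4$, then the fourth triple is $\{c_1',c_2',c_3'\}$ and $h=0$.

We note that two colours on which some $w\in K$ differs span no cycle.
Indeed, along a path in these colours, the values of $w$ at every second vertex form a nonconstant arithmetic progression.

\subsection{Edge-coloured graphs}

We use the fact that $n$ vertices of the honeycomb lattice span at most $H(n)=\lfloor 3n/2-\sqrt{3n/2}\rfloor$ edges~\cite{MSt}.

\begin{lem}\label{lem:honey}
Suppose that $t\ge3$ and that two functions in $K$ with $h=0$ are linearly independent on the colours.
Then any ten vertices span at most $22$ edges, and $\Gamma$ is not bipartite.
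\end{lem}
\begin{proof}
The two functions map the points to $\R^2$, sending $c_i$ and $c_i'$ to the vertex $y_i$ of a nondegenerate triangle.
Join $(z,+)$ to $(-y_i-z,-)$ for all $z\in\R^2$ and all $i$.
This gives a disjoint union of honeycomb lattices.
The bipartite double cover of $\Gamma$ maps to it, and so does $\Gamma$ itself if it is bipartite.
An edge whose ends have $\mu$ and $\mu'$ preimages has at most $\min\{2\mu,2\mu',\mu\mu'\}$ preimages.

Take ten vertices, and let $n_l$ be the number of values that they take at least $l$ times.
By counting in the double cover, they span at most $\sum_l H(2n_l)$ edges.
For $n=1,\dots,9$, the numbers $H(2n)-2n$ are $-1,-1,0,0,1,1,2,3,3$.
So the bound is at most $22$ unless $n_1=10$.
In that case all degrees are at most $3$.

Suppose that $\Gamma$ is bipartite, and now let $n_l$ count the honeycomb vertices with at least $l$ preimages.
Then $\sum n_l=12$ and $24\le2\sum H(n_l)$.
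If $n_1\ge10$, then $n_2\le2$, and $\Gamma$ has at most $H(12)+8=21$ edges.
We have $H(n)<n$ for $1\le n\le5$ and $H(n)=n$ for $6\le n\le9$.
So $n_1=n_2=6$, and $\Gamma$ lies over a hexagon.
The four vertices over two opposite corners, with the four colours at those corners, form an even set of size $8$.
\end{proof}

\begin{lem}\label{lem:five}
Suppose that a subgraph of $\Gamma$ with at least $23$ edges has nine vertices, or has ten vertices and is bipartite.
Then every $w\in K$ takes the same value on five colours.
\end{lem}
\begin{proof}
In the first case, at least five colours have four edges each; consider only these.
If two of them have different values, then they form a Hamilton path.
The vertex values then form two progressions, of lengths $5$ and $4$, with the same step, and no value occurs three times.
So no three of these colours have equal values.
If two do, then at least seven vertices each have two neighbours of equal value in these two colours.
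This forces the vertex values to be $0,1,1,2,2,3,3,4,4$, up to an affine map, and the edges of both colours to have sum $5$.
Also, each of these colours misses a smallest vertex, or misses a largest vertex, or has edge sum equal to the sum of the two extreme values.
Each alternative determines its value.
So there are at most $2+1+1$ such colours, a contradiction.

In the second case, view the graph as a $4\times6$ or $5\times5$ array with at most one or two empty cells, respectively.
Choose three full rows.
If two of them have different values, then the six colour values contain two different translates of the multiset of column values.
So there are five columns, and the colour values form a progression of six distinct terms.
The third row then has the same value as one of the other two and repeats its colours, which is impossible.
Thus the three rows have equal values, and each column contains three colours of equal value.
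If the column values are equal, we are done.
Otherwise the colours take two values, three times each, and the columns take two values, at least twice each.
Every other row then has at least two empty cells, which is too many.
\end{proof}

\begin{lem}\label{lem:comp}
No proper nonempty union of components of $\Gamma$ has even size.
\end{lem}
\begin{proof}
Such a union is an even set, so it splits the vertices as $6+6$ or $10+2$.

In the first case, let the parts have $e_1\ge e_2$ edges.
Let $\kappa$ be the dimension of the restriction of $W+\R w_0$ to the first part and the colours, and let the second part have $c$ bipartite components.
Then $\kappa+c\ge3$ if $t=0$, and $\kappa+c\ge4$ otherwise.
By \eqref{eq:rank}, $\kappa\le3$, and $\kappa\le2$ if $e_1\ge13$.
Hence $c\ge1$, so $e_2\le10$.
This gives $t>0$ and $e_1\ge14$.
But then $c\ge2$, so $e_2\le6$ and $e_1\ge18$, which is absurd.

In the second case, let $P$ be the part with ten vertices.
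It spans at least $27-t$ edges.
The restriction $K_P$ of $K$ to $P$ and the colours has dimension at least $2$; note that $\dim K=4$ if the two outer vertices are isolated.
By Lemma~\ref{lem:even}, $P$ is connected or has two components of odd size.
In the latter event, the number of edges forces the sizes $9$ and $1$.

Let $t=0$.
At least three colours are perfect matchings of $P$, and $P$ is connected and not bipartite.
Any function in $K_P$ is constant on these three colours.
Subtracting a multiple of $w_0$, we find $w\in K_P$ that vanishes on them but not on all colours.
Each vertex has three neighbours of the opposite value.
So, up to scale, the multiset of vertex values is $\{0^{10}\}$, $\{1^3,0^4,(-1)^3\}$, or $\{1^5,(-1)^5\}$.
The first two allow at most $25$ and $24$ edges.
In the third, five colours cover $K_{5,5}$, the sixth has two edges in $P$, and the outer vertices are adjacent.
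By \eqref{eq:rank}, $\dim K=3$, so $K\perp\mathbf1$.
This forces the outer edge to have the sixth colour.
Now the function equal to $2$ on that colour and $-1$ on the outer vertices shows that $X$ is of type B, a contradiction.

Let $t\ge3$.
If $P$ has a bipartite component, then Lemma~\ref{lem:five} and the colour triples show that $K_P$ vanishes on the colours.
So $P$ has two bipartite components and at most $20$ edges.
Hence $P$ has none, and a function in $K_P$ is determined by its values on the colours.
By Lemma~\ref{lem:honey}, $h\ne0$ on $K_P$.
So $t=3$, and for each $i$ the colours $c_i,c_i'$ split $P$ into paths.
There are at most $30-24=6$ paths in all, counting single vertices.

Take a nonzero $w\in K_P$ with $h(w)=0$.
The three edge sums $s_i=-w(c_i)$ are not all equal.
Each path carries at most two values, so $w$ takes $n\le4$ values on $P$.
Clearly $n\ne1$.
If $n=2$, with multiplicities $\mu\le5$ and $10-\mu$, then the three possible sums need at least $1+\mu$, $\max\{1,10-2\mu\}$, and $11-\mu$ paths.
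Any two of these add up to at least $7$.
So $n\ge3$, and there are exactly two paths for each $i$.
If $n=3$, then each reflection $z\mapsto s_i-z$ exchanges two values whose multiplicities differ by at most $1$, and the third value is fixed or occurs once.
Since two of the reflections differ, no value occurs once.
Thus, for both $n=3$ and $n=4$, every reflection preserves the set of values.
So the $s_i$ are equal, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:triple}]
Suppose first that $t\ge3$ and $h=0$ on $W$.
The restriction of $W$ to the colours has dimension at most $2$, so its kernel is nonzero.
A primitive integer vector in the kernel reduces modulo $2$ to a union of bipartite components of even size.
By Lemma~\ref{lem:comp}, this union is the whole vertex set.
So the kernel has dimension $1$ and $\Gamma$ is bipartite, contrary to Lemma~\ref{lem:honey}.
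Hence $t=0$, or $t=3$ and $h\ne0$ on $W$.

Modulo the vertex set, $\mathcal C$ has three nonzero elements.
Represent one by a set of $r\le6$ vertices and $c$ colours.
These $c$ colours join the $r$ vertices to the other $12-r$, and the other colours do not.
So $\Gamma$ has at most $cr+(6-c)(\lfloor r/2\rfloor+\lfloor(12-r)/2\rfloor)$ edges.
We have $c\ne0$ by Lemma~\ref{lem:comp}, and $c\in\{3,4\}$ if $t=3$.
Also $r+c$ and $12-r+c$ are even and differ from $4$ and $8$.
This leaves $(r,c)=(6,4)$ and, when $t=0$, also $(4,2)$, $(5,5)$, and $(6,6)$.

Suppose that $(r,c)=(4,2)$, and let $Q$ be the set of four vertices.
There are at most $6$ edges inside $Q$, at most $8$ leaving it, and at most $16$ outside it.
So at least $14$ lie outside it.
By \eqref{eq:rank}, some nonzero $w\in W$ is supported on $Q$ and the two colours.
Both colours are used, so $w$ is nonzero on $Q$.
Hence $Q$, which spans at least four edges, is a $4$-cycle on which $w$ alternates.
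But then eight edges leave $Q$, which makes $w$ constant on $Q$, a contradiction.

Each colour lies in none or two of the three elements, so their values of $c$ add up to at most $12$.
Therefore all three have $(r,c)=(6,4)$.
They split the vertices into four groups of three, and the colours into three couples.
The edges form six \emph{blocks}, one for each two groups.
Each block uses one couple, and complementary blocks use the same couple.

In the dual of $W'=W+\R w_0$, let $U_i$ be spanned by the differences within group $i$, and let $C_l$ be spanned by the difference within couple $l$.
At most one block is empty.
The functions annihilated by all $U_i$ and $C_l$ form a space of dimension at most $1$, or at most $2$ if a block is empty.
Consider a block with $e$ edges and spaces $U,U',C$.
If $e\ge4$, then both colours occur and $C\subset U+U'$.
If $e\ge5$, then one colour is a perfect matching and $U=U'$.
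Moreover,
\begin{equation}\label{eq:block}
\dim(U+U'+C)\le6-e,
\end{equation}
since any five triples of $X$ are linearly independent, and six edges form a hexagon.

Let $t=3$.
The couples are $\{c_l,c_l'\}$, so all the $C_l$ are the same line $C$.
Write $\bar U_i$ for the image of $U_i$ modulo $C$.
If a block is empty, then \eqref{eq:block} shows that the others have five edges each and that all $\bar U_i$ vanish.
This gives $\dim W'\le3$, whereas $\dim W'=4$.
Otherwise the $\bar U_i$ span at least a plane, so $\sum_{i<l}\dim(\bar U_i+\bar U_l)\ge6$.
By \eqref{eq:block}, there are at most $24$ edges, a contradiction.

Let $t=0$, and call a block \emph{heavy} if $e\ge5$.
We claim that $\sum U_i$ has dimension at most $1$.
This is clear if the heavy blocks connect the four groups.
If they do not, then, as there are $28$ edges, either two complementary blocks are hexagons, or the heavy blocks connect three groups and include a hexagon.
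So three of the $U_i$ vanish.
The fourth group meets at least ten edges, so it meets two edges of one colour in one block, and the claim follows.

If every couple has at least seven edges, then no block is empty and all $C_l\subset\sum U_i$, so $\dim W\le2$.
If one couple has at most six, then the other four blocks have at least $22$ edges, so all $U_i$ and the other two $C_l$ vanish.
If one of its blocks is empty, then the other has at least four edges, and its $C_l$ vanishes too.
Again $\dim W\le2$, and this contradiction completes the proof.
\end{proof}

Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:angle}, Propositions~\ref{prop:models} and~\ref{prop:spectra}, and Theorems~\ref{thm:star} and~\ref{thm:triple}.

\begin{cor}[\cite{GSY}]\label{cor:29}
$N(14)=28$.
\end{cor}
\begin{proof}
Let $S$ be a Seidel matrix of $29$ equiangular lines in $\R^{14}$.
By Lemma~\ref{lem:angle}, $\alpha=1/5$.
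The $14$ eigenvalues $\theta\ne-5$ satisfy $\sum(\theta-5)=5$ and $\sum(\theta-5)^2=37$.
By interlacing, a principal submatrix with polynomial $p_1$ or $p_3$ would make the second sum at least $48$ or $40$.
So all principal submatrices of order $28$ have polynomial $p_2$, and $\chi_S'=29p_2$.
Hence $5$ is an eigenvalue of $S$ of multiplicity $12$, and the remaining two are $4$ and $11$.
But $p_2$ has two zeros greater than $5$, contrary to interlacing.
\end{proof}

\section{A concluding remark}

The nine families overlap, and we have not counted their isometry classes.
Nor have we obtained the corresponding classification of $40$ lines in $\R^{16}$.
There the lattice $E$ has rank $23$, so the embedding argument of Proposition~\ref{prop:models} no longer applies.
One can replace $E_7$ by $A_5$, but several further Niemeier lattices must then be examined.
This case, and that of $48$ lines in $\R^{17}$, are left open.

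\end{document}
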